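# How to keep losing at Monte Carlo: an open set of quadratic maps with non-computable statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The logistic map has a natural version in $N$ variables, which describes competing populations with age structure. We show that this family of quadratic maps contains a non-empty *open* set of parameters, each of which has a physical measure that is not Turing computable. For almost every parameter in this set, and for every rational one, there is such a measure which stays non-computable when the parameter is given to the algorithm. The phenomenon also occurs on a $C^2$-open set of diffeomorphisms of the cube. This answers a question of Rojas and Yampolsky, who asked whether non-computable statistics can be generic in a natural setting.

## 1. Introduction

The long-term behavior of a non-linear system is usually predicted by the Monte Carlo method. One picks initial points at random, iterates the map $f$, and records the averages
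$$\frac1n\sum_{t=0}^{n-1}\delta_{f^t(x)}.$$
If these converge weakly to a probability measure $\mu$ for a set of $x$ of positive volume, then $\mu$ is called a *physical measure*, and that set is its *basin*.

Rojas and Yampolsky [RY20] found logistic maps $ax(1-x)$ whose physical measure cannot be computed by any algorithm, even one with access to $a$. They later showed that $a$ can be chosen computable [RY25]. Their parameters come from an infinite sequence of adjustments, and they are rare. Since the coefficients of a model are never known exactly, a practitioner could hope to ignore them. Both papers ask whether such examples can be generic in a natural multi-dimensional family.

There were reasons to expect a negative answer. Moore [Moo98] conjectured that universal computation in finite dimension is neither stable nor generic; see also [CR24]. Braverman, Grigo and Rojas [BGR12] conjectured that non-computable phenomena in finite dimension are not robust, and proved that random noise makes invariant measures computable. In the logistic family itself, Turing completeness is confined to a null set of parameters [RY26].

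We show that the answer is positive. For a permutation $\pi$ of $\{1,\dots,N\}$, consider the quadratic maps
$$f_a(x)_{\pi(i)}=x_i\Big(a_{i0}-\sum_{j=1}^N a_{ij}x_j\Big),\qquad a\in\mathbb R^{N(N+1)}.\tag{1.1}$$
For $N=1$ this is the logistic family. In general it is a Leslie model with Lotka–Volterra interactions. Each cycle of $\pi$ lists the age classes of a species that breeds once, as periodical cicadas do [Bul77]. For suitable $N$ and $\pi$ we find an open set of parameters on which:

1. *every* map has a non-computable physical measure;
2. all orbits starting in a fixed box share one limiting distribution, which for almost every $a$ is not computable relative to $a$.

No relation among the coefficients is imposed. Analogous statements hold on an open set in the space of all $C^2$ diffeomorphisms of a cube.

The closest earlier result is that of Graça and Zhong [GZ24], who construct a sink whose basin stays non-computable under small perturbations. Their machine lives on the integer lattice of an unbounded space, and their perturbations are uniformly small on the whole space, so each step can be corrected by rounding. In a bounded region this is impossible, because most of the memory must be stored at scales far smaller than the perturbation. Universal machines have been embedded in compact phase spaces [CMP22], including in replicator dynamics [AFP23], where basin probabilities can be non-computable [Hir26]. Non-computable invariant measures appear in [GHR11]. To our knowledge, none of these compact examples has been shown to persist on an open set of systems.

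We borrow several ideas. Invariant coordinate hyperplanes make heteroclinic cycles robust, and logarithms of small coordinates move almost linearly near such cycles [HS98]. Heteroclinic and excitable networks can implement finite automata [AB05, AP16]. Leslie models carry a cyclic symmetry [DvG09]. What is new here is the use of this symmetry as an exact unbounded memory which no perturbation can spoil. The symmetry also gives a clock which slows down at an almost linear rate. Attracting heteroclinic cycles ordinarily slow down exponentially, and their time averages then diverge [Gau92].

## 2. Preliminaries

### Computability of probability measures

A real number is *computable* if an algorithm approximates it to any requested precision. A compactly supported probability measure on $\mathbb R^N$ is *computable* if an algorithm, given a rational piecewise linear test function and a precision, approximates the integral of that function. An object is *computable relative to $a$* if this can be done by an algorithm which may query arbitrarily good rational approximations of $a$. Computability relative to a smooth map $f$ is defined in the same way, with queries to the values of $f$ and $Df$ at rational points.

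A real number is *limit computable* if it is the limit of a computable sequence of rationals. An example is
$$\theta_H=\sum_{i\ge1:\ \text{machine } i\text{ halts}}3^{-i},$$
whose computation is equivalent to deciding the Halting Problem. We use a classical fact (see [DH10]): the binary sequences relative to which a given undecidable set is decidable form a set which is both null and meager. Hence the parameters $a$ relative to which the Halting Problem is decidable form a null and meager set. This set contains no computable point.

### Statement of the main result

**Main Theorem.** *There exist $N$, $\pi$, a non-empty open set $\mathcal U\subset\mathbb R^{N(N+1)}$ and an open box $D\subset\mathbb R^N$ such that the following holds for every $a\in\mathcal U$.*

1. *The map $f_a$ has a non-computable physical measure whose basin has non-empty interior.*
2. *All points of $D$ have bounded orbits and lie in the basin of one physical measure $\mu_a$. This measure is computable relative to $a$ if and only if the Halting Problem is decidable relative to $a$. In particular, it is not computable relative to $a$ for almost every $a\in\mathcal U$, for a residual set of $a\in\mathcal U$, and for every computable $a\in\mathcal U$.*
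3. *More generally, for every limit computable $\theta\in(0,1)$ there is a physical measure $\mu_{a,\theta}$, whose basin has non-empty interior, which is computable relative to $a$ if and only if $\theta$ is.*

The same proof gives a smooth version.

**Theorem 2.1.** *There is $N$ with the following property. For every $\varrho>0$ there are a non-empty open set $\mathcal V\subset \mathrm{Diff}^2([0,1]^N)$, containing $C^\infty$ maps, and a box $D$ of volume greater than $1-\varrho$, such that every $f\in\mathcal V$ has a non-computable physical measure. Moreover, $D$ lies in the basin of a physical measure which is computable relative to $f$ only if the Halting Problem is decidable relative to $f$.*

## 3. Proof of the Main Theorem

We build a smooth model map and prove that all its perturbations run a certain program. We then show that these perturbations include iterates of an open set of quadratic maps, as well as an open set of diffeomorphisms.

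### 3.1. Setting the stage

The mechanism is already visible in two variables.

**Example.** Let $(x_0,x_1,y)\mapsto(c_1(y)x_1,\ c_0(y)x_0,\ F(y))$, with $c_0,c_1>0$. If $y$ is a fixed point of $F$, then two steps multiply both $x_0$ and $x_1$ by $c_0c_1$. Thus $\log(x_0/x_1)$ is remembered exactly, whatever $c_0$ and $c_1$ are. If $y$ has period two, then two steps add some number $\gamma$ to $\log(x_0/x_1)$. Starting at the other point of the periodic orbit adds exactly $-\gamma$. A perturbation changes $\gamma$, but it preserves both the memory and the cancellation.

Cycles of different prime lengths will give several such memories which do not disturb each other. We need a program to run on them, and a smooth way to move through its finite control.

**The program.** A *counter machine* has $r\ge2$ counters and finitely many states. A state $s$ carries a vector $\iota(s)\in\{-1,0,1\}^r$, an index $j(s)$, and two successors $\mathrm{zero}(s)$ and $\mathrm{pos}(s)$. An *instruction* is one execution of a state. It adds $\iota(s)$ to the counters, tests whether counter $j(s)$ is zero, and passes to the corresponding successor. On input $n$ the counters start at $(n,0,\dots,0)$. Our programs never make a counter negative.

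**Lemma 3.1.** *There is a counter machine with four distinguished states $s_0,s_0',s_1,s_1'$ and the following property. For every limit computable $\theta\in(0,1)$ there is an input $n$, equal to $0$ when $\theta=\theta_H$, on which the machine runs forever and:*

*(a) at the $k$-th instruction, each counter has gone at most $C_nk^{1/3}$ instructions without being tested and found zero;*

*(b) the states $s_1,s_1'$ each have asymptotic frequency $\theta/2$, and $s_0,s_0'$ each have frequency $(1-\theta)/2$;*

*(c) each distinguished state is executed in runs of consecutive instructions whose lengths tend to infinity, and all counters are positive after every instruction of a run but the last.*

*Proof.* Let $\theta_i\in[0,1]$ be a computable sequence of rationals tending to $\theta$. The bits $\lfloor\sum_{i\le m}\theta_i\rfloor-\lfloor\sum_{i<m}\theta_i\rfloor$ form a computable sequence in which $1$ has frequency $\theta$. Counter machines are universal [Min67], so there is one, $\mathcal M$, which prints any given computable binary sequence on a suitable input $n$. We assign input $0$ to the sequence for $\theta_H$.

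For $e=1,2,\dots$, our machine performs the following *pass* $e^9$ times, using nine nested loops.

- Run $\mathcal M$ on $n$ from the beginning for $e$ steps. Whenever it prints a bit $b$, move $e$ units back and forth $e$ times between two spare counters. Use $s_b$ for one direction and $s_b'$ for the other. Raise all other counters by one before each transfer, and lower them afterwards.
- Then move each counter to an empty auxiliary counter and back, so that every counter is found zero.

A pass takes $O_n(e^3)$ instructions, and $e=O(k^{1/9})$ at instruction $k$. This gives (a), and shows that a single pass is negligible compared with $k$. If $m$ bits are printed in a pass, it has $2me^2$ distinguished instructions and $O_n((m+1)e)$ others. Since $m\to\infty$, we get (b). Property (c) holds by construction. ∎

We fix this machine for the rest of the paper.

**Walkers.** Fix smooth non-decreasing functions $H,\omega,\eta:\mathbb R\to[0,1]$ which rise from $0$ to $1$ on $[0.1,0.2]$, $[0.45,0.55]$ and $[0.65,0.75]$ respectively, with $\omega(t)+\omega(1-t)=1$.

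Let $\Gamma$ be a finite directed graph without cycles of length one or two. Draw it with the vertex $q$ at the basis vector $e_q$ and with straight edges. Given *signals* $S_{qq'}\ge0$ on the edges, put
$$W(z,S)=\sum_q\omega(z_q)\Big[e_q+\sum_{q\to q'}H\big(z_{q'}+\eta(z_q)S_{qq'}\big)(e_{q'}-e_q)\Big].$$
A *walker* is a sequence which starts near a vertex and satisfies $|z(t+1)-W(z(t),S(t))|\le\varepsilon$, where $\varepsilon$ is small. Norms are maximum norms. The walker is *at $q$* if $z_q\ge0.65$. If it is at no vertex, it is *in transit*.

Suppose that during each visit to a vertex $q$, only one outgoing edge $q\to q'$ ever has a non-zero signal. Then:

- **(W1)** Until a signal appears during the visit, $W=e_q$ exactly.
- **(W2)** If $S_{qq'}\ge1$ at a step of the visit other than the first, then $W=e_{q'}$.
- **(W3)** The walker stays within $O(\varepsilon)$ of $\Gamma$. It can leave $q$ only for $q'$, and spends at most one step in transit. Moreover $\eta(z_q)=1$ at all steps of the visit, except possibly the first and the last.

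Indeed, at $q$ only one bracket contributes. It is the point of $[e_q,e_{q'}]$ with $q'$-coordinate $H(z_{q'}+\eta(z_q)S_{qq'})$. After the first step the walker is near this edge, so either $\eta(z_q)=1$, or $z_{q'}\ge0.2$ and $W=e_{q'}$. In transit, $z_q$ and $z_{q'}$ lie in $(0.34,0.65)$. Both brackets then equal $e_{q'}$, and their weights add up to $1+O(\varepsilon)$.

### 3.2. Main construction

Choose distinct odd primes $p_1,\dots,p_r$. The group
$$G=\mathbb Z/2\times\mathbb Z/p_1\times\dots\times\mathbb Z/p_r$$
is cyclic, with generator $\sigma=(1,\dots,1)$. We write its elements as $g=(g_0,\dots,g_r)$.

**Ticks.** For each state $s$ choose an even $K_s\ge2$ with $K_s\equiv-\iota_j(s)\pmod{p_j}$ for all $j$, and let $K=\max K_s$. An execution of $s$ is divided into *ticks* $\tau=(s,t)$, $1\le t\le K_s$. The *phase* $h_j(\tau)\in\mathbb Z/p_j$ is $t-1$ if $\iota_j(s)=-1$, and $t$ otherwise. Up to complete residue systems, a decrement therefore uses phase $0$ once too often, and an increment uses it once too rarely.

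**Cells.** The memory is a finite set $I$ of *cells*. A cell $i$ has a coordinate $x_i\ge0$ and a *level* $u(i)=-\log x_i$. The cells are:

- clock cells $A_0,A_1,B_0,B_1$;
- counter cells $P^j_i$ and $Q^j_i$, for $1\le j\le r$ and $i\in\mathbb Z/p_j$;
- a timer $E$, and a cell $M_\tau$ for each tick $\tau$.

An element $g\in G$ adds $g_0$ to the indices of the clock cells, adds $g_j$ to the indices in $P^j$ and $Q^j$, and fixes the other cells. The orbits of this action are called *cycles*, and $\ell$ is their number. The cell of lowest level in a cycle is its *leader*.

Let $\chi_b(x_i)\in[0,1]$ be a smooth function which equals $1$ when $u(i)\le b$ and $0$ when $u(i)\ge b+1$. Let $\delta>0$ be small, and put $R=100/\delta$.

**Simple vertices.** The control is a walker on the following *main graph*. Its vertices prescribe the rates at which the levels change. Every rate not listed equals $\delta$.

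| Vertex | Rates | Watched cells | Next vertex |
|---|---|---|---|
| Swing$(g)$, $g\in G$ | $A_{g_0},B_{g_0}$: $-1$; all $P^j_{g_j},Q^j_{g_j}$: $1+\delta$; $E$: $1$ | $A_{g_0},B_{g_0}$ | Recall |
| Recall | all $M_\tau$: $-1$ | $M_\tau$ (one edge for each $\tau$) | Test$(\tau)$ |
| Reset$(\tau,j,i)$ | $Q^j_i$: $-1$ | $Q^j_i$ | Load$(\tau,j,i)$ |
| Load$(\tau)$ | $E$: $-1$; clock cells: $3$; $M_{\tau'}$ for $\tau'\ne\tau$: $1$ | $E$ | Sync$(\tau)$ |
| Load$(\tau,j,i)$ | as in Load$(\tau)$, and $P^j_{i'}$ for $i'\ne i$: $3$; $Q^j_{i'}$ for $i'\ne i+1$: $\frac12$ | $E$ | Sync$(\tau)$ |
| Park | all cells: $1$ | none | none |

The signal on each of these edges is the sum of $\chi_0$ over its watched cells.

**Ring vertices.** The vertices Test$(\tau)$ and Sync$(\tau)$ read the leaders of several cycles at once. Each has a list of cycles, and a rule which assigns a next vertex to every choice of one cell from each listed cycle. Let $\tau=(s,t)$.

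- Test$(\tau)$ with $t<K_s$ lists all the cycles $\{M_{\tau'}\}$. It leads to Load$((s,t+1))$.
- Test$(\tau)$ with $t=K_s$ lists these and also all $P^j,Q^j$. Let $j=j(s)$, and let the chosen cells be $P^j_i$ and $Q^j_{i'}$. The next vertex is Load$((\mathrm{pos}(s),1))$ if $i=i'$, and Reset$((\mathrm{zero}(s),1),j,i)$ otherwise.
- Sync$(\tau)$ lists one clock cycle ($A$ if $t$ is odd, $B$ if $t$ is even) and $P^1,\dots,P^r$. Cells with indices $i_0,\dots,i_r$ lead to Swing$(g)$, where $g_0=i_0+1$ and $g_j=i_j+h_j(\tau)$.

The signal on an outgoing edge is the sum, over the choices leading along that edge, of the product of $\chi_R$ over the chosen cells.

Each ring vertex $q$ has its own *inner walker* $w^q$. This runs on a directed polygon whose vertices are the listed cycles, of which there are at least three. The edge leaving the cycle $J$ has signal $S^q_J=\sum_{i\in J}\chi_0(x_i)$. At $J$, the cells of $J$ have rate $-1$, and all other cells have rate $\delta$.

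**The model.** A *display* $d$ is a simple vertex, or a pair $(q,J)$ as above. We have assigned a rate $\rho(d,i)$ to each display and cell. Let $y=(z,(w^q)_q)$ collect all the walkers, and define $F(x,y)$ by
$$z\mapsto W(z,S(x)),\qquad w^q\mapsto\omega(z_q)\,W\big(w^q,\eta(z_q)S^q(x)\big)+(1-\omega(z_q))\,e_{\rm first}.$$
Here $e_{\rm first}$ is the first vertex of the polygon. Thus $w^q$ waits there until the main walker arrives at $q$, and is sent back after it leaves. Put
$$\rho_i(x,y)=\sum_{q\text{ simple}}\omega(z_q)\rho(q,i)+\sum_{(q,J)}\omega(z_q)\,\omega(w^q_J)\,\rho((q,J),i)+\mathrm{kick}_i(x).$$
The *kick* is $\frac14\chi_1(x_{i'})$ if $i$ is a clock cell and $i'$ is the other cell of its cycle. It is zero for all other cells.

The group $G$ acts on the vertices through the labels $g$ and $i$, and so permutes the coordinates of $y$. Both $F$ and $\rho$ are smooth and $G$-equivariant.

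**Definition 3.2.** Let $V$ be a compact metric space of diameter at most $1$. Give $\Omega=[0,e^{20}]^I\times[-1,2]^{\dim y}\times V$ the maximum metric. An *$\varepsilon$-perturbation of the model* is a map defined on $\Omega$ of the form
$$\Phi(x,y,v)=\Big(\sigma\big[(x_ie^{-\rho_i(x,y)-\psi_i})_{i\in I}\big],\ \ \sigma\big[F(x,y)+\Delta\big],\ \ \Psi\Big).$$
Here $\psi$ and $\Delta$ are $\varepsilon$-Lipschitz functions on $\Omega$ bounded by $\varepsilon$, and $\Psi:\Omega\to V$ is $\frac12$-Lipschitz.

No symmetry is required of $\psi$, $\Delta$ or $\Psi$.

Constants are chosen in the following order. The symbol $C_0$ denotes constants depending only on the machine and the primes, and $\delta$ is small in terms of these. The constants $c>0$ and $C$, and those implied by $O(\cdot)$, may also depend on $\delta$. They do not depend on $\varepsilon$, $V$, $\Phi$ or the input. Finally, $\varepsilon\ll\delta$ is small in terms of all of them.

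### 3.3. What survives a perturbation

Fix an $\varepsilon$-perturbation $\Phi$ and an orbit $X(t)$. We describe the orbit in the rotating frame, applying $\sigma^{-t}$ to its $x$ and $y$ coordinates. By equivariance, $y$ then evolves by $F$ up to an error $\varepsilon$, and
$$u(i)\ \text{ increases at time } t \text{ by }\ \rho_i(x,y)+\psi_{\sigma^ti}(X(t)).$$

Let $y_d$ be the position of the walkers which represents the display $d$, with the inactive inner walkers at $e_{\rm first}$. All signals vanish at $x=0$. Hence $\Phi$ maps $\{0\}\times\{|y-y_d|\le0.01\}\times V$ into the corresponding set for $\sigma d$, contracting distances by a factor $\frac12$. These sets therefore contain unique points $X_d$ with $\Phi(X_d)=X_{\sigma d}$. Define the *effective rates*
$$\tilde\rho(d,i)=\rho(d,i)+\frac1{|G|}\sum_{t=0}^{|G|-1}\psi_{\sigma^ti}(X_{\sigma^td}).$$
They differ from $\rho(d,i)$ by at most $\varepsilon$. Since $\sigma$ generates $G$, they satisfy the exact identity
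$$\tilde\rho(gd,gi)=\tilde\rho(d,i)\qquad(g\in G).\tag{3.1}$$

Call a time *quiet in $d$* if $|y-y_d|\le0.01$ and the signals vanish on all edges leaving the current vertices of the active walkers.

**Lemma 3.3.** *Over any interval of $T$ times which are quiet in $d$,*
$$\sum_t\operatorname{dist}(X(t),X_{\sigma^td})\le C,\qquad \sum_t\psi_{\sigma^ti}(X(t))=T\big(\tilde\rho(d,i)-\rho(d,i)\big)+O(\varepsilon),$$
*and the kicks add up to $O(1)$.*

*Proof.* On such an interval each level moves monotonically, with speed at least $\delta/2$, and stays above $-20$. Hence $\sum_t|x(t)|\le C$, which also bounds the kicks.

Let $\epsilon_t$ be the distance in the statement. The map $F$ takes the same value at $X(t)$ and at $X_{\sigma^td}$, so $\epsilon_{t+1}\le|x(t+1)|+\epsilon_t/2$. This gives the first bound. The second follows because $\psi$ is $\varepsilon$-Lipschitz and an incomplete period contributes $O(\varepsilon)$. ∎

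A *stay* is a maximal interval of time spent in one display. Call it *clean* if it consists of a quiet interval and $O(1)$ other steps. During a clean stay of length $T$ in $d$, together with the transit that follows it,
$$u(i)\ \text{ changes by }\ T\tilde\rho(d,i)+O(1).\tag{3.2}$$

Consider a visit to a simple vertex other than Park, during which only one watched cell gets below level $1$. By (W1)–(W3), this visit is a clean stay, and the walker leaves along the edge of that cell. The final level of the cell lies between $\min(u,0)-3$ and $1$, where $u$ is its level on arrival. The same bounds hold when an inner walker moves on from a cycle in which only the leader gets below level $1$.

**Lemma 3.4.** *Suppose the main walker arrives at a ring vertex. Suppose that the listed leaders have levels at least $-5$, with sum $\Sigma_0\ge2$, and that all other cells of the listed cycles remain above $R+1$ during the visit. Then:*

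*(a) the walker leaves along the edge determined by the leaders, after at most $2\Sigma_0+C$ steps;*

*(b) the levels of the leaders remain above $-12$, and are $O(1)$ at the end;*

*(c) all stays are clean, and their number lies between $c\log\Sigma_0-C$ and $C\log\Sigma_0$.*

*Proof.* Only the edge determined by the leaders can have a non-zero signal. Call this the exit signal. Let $\Sigma$ be the current sum of the levels of the leaders. Each step lowers $\Sigma$ by an amount between $\frac12$ and $2$.

When the inner walker moves on from a cycle $J$, either the exit signal equals $1$ and the visit ends, or some other leader is above $R$. In the second case at least $R/2$ steps pass before the inner walker returns to $J$, and meanwhile the leader of $J$ rises by at least $\delta R/4=25$. So after the first turn of the polygon, the inner walker always finds the leader at a positive level. This gives the lower bound in (b), allowing for the last step and the transit.

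It follows that, at any moment, at most $2\Sigma+C$ steps of the visit remain. This proves (a). Once the exit signal has been non-zero, we have $\Sigma\le\ell(R+1)$, so only $O(1)$ steps remain. This proves the rest of (b) and, with (W1), that the stays are clean.

In a full turn of the polygon each leader gets below $1$. A turn which starts with sum $\Sigma$ therefore ends with sum at most $\ell(1+2\delta(2\Sigma+C))\le\Sigma/2+C$. This gives the upper bound in (c).

A stay of length $T$ which starts with sum $\Sigma$ ends with sum at least $\max(\Sigma-2T,\ \delta T/2)-C\ge\delta\Sigma/8-C$, because the other leaders rise during it. This gives the lower bound. ∎

Combining (3.1) and (3.2), we obtain the memory property seen in the Example.

**(M)** *A clean stay changes the level differences within $A$ and within $B$ by $O(1)$, unless it is at a Swing vertex. It changes those within $P^j$ and within $Q^j$ by $O(1)$, unless it is at a Swing vertex, Reset$(\cdot,j,\cdot)$ or Load$(\cdot,j,\cdot)$.*

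Indeed, every other display is fixed by the factor of $G$ which permutes the cycle in question transitively.

### 3.4. Running the machine

By (3.1), the effective rates of $A_{g_0}$ and $A_{g_0+1}$ at Swing$(g)$ do not depend on $g$. Call them $-\kappa_A$ and $\delta_A$, and put $\zeta_A=\delta_A/(\kappa_A+\delta_A)$. Use the same notation for $B$. Define
$$\alpha=\frac{u(A_0)-u(A_1)}{\kappa_A+\delta_A},\qquad \beta=\frac{u(B_1)-u(B_0)}{\kappa_B+\delta_B},\qquad U=\frac{\alpha+\beta}{1-\zeta_A-\zeta_B}.$$
A swing of length $T$ changes $(\alpha,\beta)$ by $(-T,T)+O(1)$ if $g_0=0$, and by $(T,-T)+O(1)$ if $g_0=1$. Together with (M), this shows that *every clean stay changes $U$ by $O(1)$*. We call $U$ the *unit*. We write $X\approx Y$ for $|X-Y|\le C_0\delta U$. The unit will be so large that this absorbs errors $O(\log U)$.

Similarly, the effective rate of $P^j_i$ at Swing$(g)$ has the form $\varphi(i-g_j)$, where
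$$|\varphi(i)-\delta-\mathbf 1_{i=0}|\le\varepsilon.$$
The same holds for $Q^j$. The function $\varphi$ depends on the cycle.

**Initial conditions.** Fix an input $n$ from Lemma 3.1, and let $\tau_1,\tau_2,\dots$ be the ticks of the corresponding run. Put
$$g^{(k)}=(k+1,\ h_1(\tau_k),\dots,h_r(\tau_k))\in G.$$
Take $U_0$ large, depending on $n$ but not on $\Phi$. Let $D_n$ be the set of points with $|y-y_{\mathrm{Swing}(g^{(1)})}|<0.01$, with arbitrary $v$, and with levels at distance less than $1$ from the following values:

- $0$ for $A_1$, $E$, $M_{\tau_1}$, and all $P^j_0$ and $Q^j_1$;
- $U_0$ for $A_0$ and the other $M_\tau$;
- $3U_0$ for $B_0$, $B_1$ and the other $P^j_i$;
- $U_0/2$ for the other $Q^j_i$.

To encode the input, we add $n\bar U(\varphi(0)-\varphi(i))$ to the values for $P^1_i$ and $Q^1_i$. Here $\bar U\approx U_0$ is the unit determined by the listed clock levels. Note that $D_0$ does not depend on $\Phi$.

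The $k$-th tick of an orbit runs from its $k$-th arrival at a Swing vertex to the next one. Let $U_k$ be the unit at its beginning, and $T_k$ the length of its swing. Put $\Lambda=50\ell(K+2)+6$.

**Proposition 3.5.** *Every orbit starting in $D_n$ remains in $\Omega$. Its $k$-th tick follows the route*
$$\mathrm{Swing}(g^{(k)})\to\mathrm{Recall}\to\mathrm{Test}(\tau_k)\to(\mathrm{Reset}\to)\,\mathrm{Load}\to\mathrm{Sync}(\tau_{k+1}),$$
*with Reset present exactly when the machine finds a counter zero. The tick consists of $O(\log U_k)$ clean stays and lasts at most $\Lambda U_k$ steps. Its Load lasts $\approx U_k$ steps. Moreover,*
$$|T_k-U_k|\le2^{2-k}\delta U_1+C\log U_k,\tag{3.3}$$
$$c\log U_k\le U_{k+1}-U_k\le C\log U_k.\tag{3.4}$$

*Proof.* We argue by induction. We carry along the following condition at the beginning of tick $k$.

**(R)** The leader of the current clock cycle ($A_1$ for odd $k$, $B_0$ for even $k$) has level $O(1)$. Both cells of the other clock cycle are above $2U$. The levels of $E$ and $M_{\tau_k}$ are $\approx0$, and those of the other $M_\tau$ are $\approx U$.

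**Base of the induction.** Condition (R) holds on $D_n$ by definition.

**Step of the induction.** Assume (R) at tick $k$ and the conclusions for all earlier ticks. Suppose $k$ is odd; the even case is symmetric. We follow the orbit through the tick. The bounds in steps 1 and 3 below use only what has happened up to the moment considered. They therefore supply the hypotheses of Lemma 3.4 as the orbit advances.

*1. Rough bounds.* We will see that Swing and Load last at most $2U$ steps each, and Recall and Reset at most $U$ each. As long as a tick has lasted at most $\Lambda U$ steps, no level has risen in it by more than $12U$, since $\delta\Lambda$ is small.

Within the last $K+1$ ticks, every cycle has had a cell at level $O(1)$, or at level at most $3U_0+1$ at time zero. So all leaders are below $12(K+2)U$. By Lemma 3.4, a visit to a ring vertex lasts at most $25\ell(K+2)U$ steps and has $O(\log U)$ stays. Adding up the durations gives the bound $\Lambda U$.

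*2. Swing and Recall.* The swing starts with $u(A_1)=O(1)$ and ends with $u(A_0)=O(1)$. By (3.2),
$$(1-\zeta_A)T_k=\alpha+O(1),$$
where $\alpha$ is taken at the start. At the end of the swing, $\alpha=-\zeta_AT_k+O(1)$.

For $k=1$ we start with $\beta=O(1)$, and (3.3) follows. For $k>1$, the previous swing and (M) give $\beta=-\zeta_BT_{k-1}+O(\log U)$ at the start. Substituting into the definition of $U$, we find
$$(1-\zeta_A)(T_k-U_k)=\zeta_B(T_{k-1}-U_{k-1})+O(\log U).$$
Since $\zeta_A,\zeta_B\le2\delta$, this proves (3.3). In particular $T_k\approx U$. The other watched cell, $B_0$, started above $2U$ and so does not interfere. After the swing, $\beta\approx U$ and $u(E)\approx U$.

By (R), Recall lasts $\approx0$ steps and leads to Test$(\tau_k)$.

*3. The counters.* Fix $j$. Consider the end of the last visit to a vertex Load$(\cdot,j,0)$. If there has been none, consider instead the initial levels before the input was added. These *reference levels* satisfy
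$$u(P^j_0)\approx u(Q^j_1)\approx0,\qquad u(Q^j_0)\approx U/2,\tag{3.5}$$
while the other $P^j_i$ are above $(3-C_0\delta)U$ and the other $Q^j_i$ are above $(\frac12-C_0\delta)U$. This is clear at time zero, and step 4 verifies it for later resets.

Let $L$ be the number of ticks since then. By Lemma 3.1(a), $L=O_n(k^{1/3})$. By (3.4), $k\le U$. Hence $CL^2\log U\le\delta U$, provided $U_0$ is large. By (M), (3.3) and (3.4), we may therefore compute the level differences as if each swing since then had lasted exactly $U$ steps and nothing else had happened. The total error is $\approx0$.

A complete residue system of phases adds the same amount to all cells of a cycle. By the definition of the phases, the level of $P^j_i$ or $Q^j_i$ therefore differs from its reference level by
$$U\Big(-n_j\varphi(i)+\sum_{h\in\Xi}\varphi(i-h)\Big),\tag{3.6}$$
up to a term independent of $i$ and an error $\approx0$. Here $n_j$ is the value of counter $j$ after the last instruction whose swings are complete. The set $\Xi\subset\mathbb Z/p_j$ comes from the unfinished instruction, and it is empty at the Test which closes an instruction.

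For $i\ne0$ we have $\varphi(0)-\varphi(i)\ge1-2\varepsilon$. From (3.5) and (3.6) we conclude:

- $P^j_0$ always leads $P^j$, by at least $U$;
- if $\Xi=\emptyset$ and $n_j=0$, then $Q^j_1$ leads $Q^j$ by at least $U/4$;
- if $\Xi=\emptyset$ and $n_j\ge1$, then $Q^j_0$ leads $Q^j$ by at least $\big(n_j(1-2\varepsilon)-\frac12-C_0\delta\big)U\ge U/4$.

*4. Test, Reset, Load and Sync.* On arrival at Test, the cell $M_{\tau_k}$ is above $-3$. The other $M_\tau$ are $\approx U$, and all counter cells have risen during the swing. By step 3, Lemma 3.4 applies, and the walker takes the edge dictated by the machine. All listed leaders end at level $O(1)$.

If counter $j$ is found zero, then Reset lowers $Q^j_0$ from $\approx U/2$ to $O(1)$.

The timer is still $\approx U$, so Load lasts $\approx U$ steps. It lifts all clock cells above $2U$, and lifts the cells $M_\tau$ with $\tau\ne\tau_{k+1}$ to $\approx U$. After a Reset it also produces the reference levels of step 3.

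On arrival at Sync, all listed levels are positive. The leaders are $B_0$, since $\beta\approx U$, and the cells $P^j_0$. Lemma 3.4 applies with $\Sigma_0\ge2U$. The walker moves to Swing$(g^{(k+1)})$, and (R) holds again.

The estimates in (R) and (3.5) were derived from (3.3), the bound $\Lambda U$, and levels recently brought to $O(1)$. Hence the constants $C_0$ do not grow with $k$.

*5. Growth of the unit.* The tick has $O(\log U)$ stays, which gives the upper bound in (3.4).

For the lower bound, note that the simple vertices and the transits of the main walker change $U$ by $O(1)$ in total. At a ring vertex, the model rates of the two cells of a clock cycle agree at every step, apart from the kicks. By Lemma 3.3, each stay there changes $U$ by the contribution of the kicks plus $O(\varepsilon)$.

During Test all clock cells are rising, so the kicks add up to $O(1)$. During Sync the only low clock cell is $B_0$. Its kicks raise $B_1$, and so increase $U$. Each full turn of the polygon includes a kick of size $\frac14$, and by Lemma 3.4(c) there are at least $c\log U-C$ turns. Hence
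$$U_{k+1}-U_k\ge(c-C\varepsilon)\log U_k-C.$$
For small $\varepsilon$ and large $U_0$, this proves (3.4) with a smaller $c$. ∎

### 3.5. Constructing non-computable physical measures

Let $\lambda_d$ be the uniform probability measure on the periodic orbit of $X_d$. For $b=0,1$, let $Z_b$ be the point $X_d$ for the display $d=\mathrm{Load}((s_b,2))$. It is a fixed point of $\Phi$.

**Proposition 3.6.** *For every $\varepsilon$-perturbation $\Phi$ there are two measures $\nu_0,\nu_1$, independent of $\theta$, with the following properties.*

*(a) Each $\nu_b$ is a non-negative combination of the $\lambda_d$, with coefficients in the field generated by the effective rates. Moreover $\nu_b(Z_b)>0$ and $\nu_b(Z_{1-b})=0$.*

*(b) If $n$ is the input corresponding to $\theta$, then the averages of every orbit starting in $D_n$ converge to the probability measure $\mu_\theta$ proportional to $(1-\theta)\nu_0+\theta\nu_1$.*

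*Proof.* Let $s$ be a distinguished state. Consider an execution of $s$ after which all counters are positive. The route of the main walker is then determined by $s$ and contains no Reset. The leaders used are
$$A_1,\quad B_0,\quad P^j_0,\quad Q^j_0,\quad E,\quad M_\tau.$$
Let $\xi$ be the vector of their levels at the beginning of the instruction, divided by $U$. It is bounded. We measure time in units of $U$, and $o(1)$ refers to $k\to\infty$.

Up to $o(1)$, the time spent in each display is determined as follows.

- A swing lasts $1$, by (3.3).
- Recall and Load last until the watched level, falling at its effective rate, reaches zero.
- At a ring vertex, the total times spent in its displays solve the linear system which says that all listed leaders end at level zero. The matrix of this system is $-\mathrm{Id}$ up to entries of size at most $2\delta$.

By (3.2), these times are affine functions of $\xi$ up to $o(1)$. The vector at the beginning of the next instruction is $\mathcal L_s\xi+b_s+o(1)$. All coefficients are rational functions of the effective rates.

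Set formally $\delta=\varepsilon=0$. The linear part $\mathcal L_s$ corresponds to swings of length zero. The first Load then empties the timer, which is never refilled, so all later Loads have length zero. After the first Load, each remaining coordinate is set to zero at the next ring vertex which lists it, and stays zero. Thus $\mathcal L_s^2=0$. By continuity, $\|\mathcal L_s^2\|\le\frac12$ for small $\delta$ and $\varepsilon$.

Along a run of $s$, the vector $\xi$ therefore approaches the fixed point of $\xi\mapsto\mathcal L_s\xi+b_s$ exponentially fast, up to $o(1)$. Let $t_s(d)$ be the time spent in the display $d$ at this fixed point, and put $m_s=\sum_dt_s(d)\lambda_d$. By Lemmas 3.1(c) and 3.3, outside a set of instructions of density zero, an execution of $s$ satisfies
$$\frac1U\sum_t\delta_{X(t)}\longrightarrow m_s\quad\text{weakly},$$
where the sum runs over the times of that instruction. Every instruction lasts $O(U)$ steps.

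Let $U^{(i)}$ be the unit at the $i$-th instruction. By (3.4), it increases and is asymptotically comparable to $i\log i$. Hence $iU^{(i)}=O\big(\sum_{i'\le i}U^{(i')}\big)$. Summation by parts shows that a set of instructions which has a natural density has the same density with respect to the weights $U^{(i)}$. Also, a single instruction takes a vanishing fraction of the elapsed time. Lemma 3.1(b) now gives (b), with $\nu_b=m_{s_b}+m_{s_b'}$.

Finally, Load$((s_b,2))$ is visited only during executions of $s_b$, and each visit lasts $\approx U$ steps. This completes (a). ∎

In particular,
$$\frac{\mu_\theta(Z_1)}{\mu_\theta(Z_0)}=c_*\,\frac{\theta}{1-\theta},\qquad c_*=\frac{\nu_1(Z_1)}{\nu_0(Z_0)}.\tag{3.7}$$

It remains to find perturbations of the model within the quadratic family.

**Proposition 3.7.** *There are $N$, $\pi$, $L$ and a non-empty open set $\mathcal U$ such that, for every $a\in\mathcal U$, the restriction of $f_a^L$ to a fixed region $\Omega\subset\mathbb R^N$ with non-empty interior is an $\varepsilon$-perturbation of the model.*

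*Proof.* Translate $y$ so that its coordinates range over $[1,4]$. Call a map *elementary* if it multiplies one coordinate by an affine function and leaves the others unchanged.

The elementary map $t\mapsto t(2-t)$ has $m$-th iterate $1-(1-t)^{2^m}$. So if a coordinate ranges over a compact subset of $(0,\infty)$, we can *reset* it to $1$ by scaling it into $(0,1]$ and iterating this map. The error is as small as we like in $C^1$.

Choose polynomials which approximate the functions $e^{-\rho_i}$ and the components of $\sigma F$ in $C^1$. Write them as linear combinations of monomials in the positive variables $1+x_i$ and $y_j$. Introduce one auxiliary coordinate for each monomial, ranging over $[\frac12,\frac32]$. The following operations are compositions of elementary maps.

1. Reset the auxiliary coordinates. Multiply each by the factors of its monomial, one at a time.
2. Multiply each $x_i$ by the combination of auxiliary coordinates which approximates $e^{-\rho_i}$.
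3. Reset each $y_j$, and multiply it by the combination which approximates $(\sigma F)_j$.
4. Reset the auxiliary coordinates again.

Let $\phi_1,\dots,\phi_L$ be the elementary maps used, and let $\sigma_x$ be the permutation $\sigma$ applied to the $x$-coordinates only. If the approximations and resets are accurate enough, then $\Phi_0=\sigma_x\phi_L\cdots\phi_1$ is an $\varepsilon/2$-perturbation of the model. Its auxiliary component is $C^1$-close to the constant $1$.

At the fixed point $X_{\rm Park}$ of $\Phi_0$, the derivative is block triangular. The $x$-block has norm at most $e^{-1+\varepsilon}$, and the other diagonal block is small. So its spectral radius is less than $0.4$.

Now take $L$ copies of the space, and define
$$f(X^1,\dots,X^L)=\big(\sigma_x\phi_L(X^L),\ \phi_1(X^1),\dots,\phi_{L-1}(X^{L-1})\big).$$
This map has the form (1.1), for some $\pi$ and some parameter $a_0$. The iterate $f^L$ acts on the first factor by $\Phi_0$. On the $l$-th factor it acts by a cyclic rearrangement of the same composition. This rearrangement fixes $\phi_{l-1}\cdots\phi_1(X_{\rm Park})$, and its derivative there has the same spectrum. In an adapted norm, it contracts a small closed ball around that point by a factor $0.45$.

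Let $V$ be the product of the auxiliary cube with these $L-1$ balls. Then $f^L$ is an $\varepsilon/2$-perturbation. Its last component is $0.45$-Lipschitz and takes values in the interior of $V$.

For every $a$, the coordinate of $f_a^L$ belonging to the cell $\sigma i$ in the first factor equals $x_i$ times a polynomial. This polynomial and all the other coordinates depend continuously on $a$ in $C^1(\Omega)$. So $f_a^L$ is an $\varepsilon$-perturbation for all $a$ near $a_0$. ∎

**Proof of the Main Theorem.** Let $a\in\mathcal U$ and $\Phi=f_a^L$. By Propositions 3.5 and 3.6, the $f_a$-orbits starting in $D_n$ are bounded, and their averages converge to
$$\mu_{a,\theta}=\frac1L\sum_{l=0}^{L-1}(f_a^l)_*\mu_\theta.$$
The set $D_n$ has non-empty interior, so this measure is physical.

For $0<l<L$, the first factor of $f_a^l(X_d)$ is near $X_{\rm Park}$. These points therefore differ from $Z_0$ and $Z_1$, and (3.7) holds for $\mu_{a,\theta}$ too. The measure has finite support, so the mass of each atom is the integral of a rational piecewise linear function. Consequently, *any oracle which computes $\mu_{a,\theta}$ also computes $c_*\theta/(1-\theta)$.*

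If both $\mu_{a,1/2}$ and $\mu_{a,\theta_H}$ were computable, then $c_*$ would be computable, and so would $\theta_H$. This is impossible, which proves part 1.

The points $X_d$ are fixed points of contracting iterates of $f_a$ on $\{x=0\}$, so they are computable relative to $a$. The same then holds for the effective rates, which are averages of logarithms of polynomials evaluated at these points. By Proposition 3.6(a), the measures $\nu_0,\nu_1$ and the number $c_*$ are computable relative to $a$. Hence $\mu_{a,\theta}$ is computable relative to $a$ if and only if $\theta$ is. This proves part 3.

For part 2, take $\mu_a=\mu_{a,\theta_H}$, and let $D$ be an open box in $D_0$, which does not depend on $a$. ∎

**Proof of Theorem 2.1.** Add variables $v=(v',v'')$ of the same dimensions as $(x,y)$, and let $V$ be the cube $|v|\le\frac12$. For small $\gamma>0$, apply in turn the three diffeomorphisms
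$$v\mapsto\gamma v+\big(\rho(x,y),\ \sigma F(x,y)\big);\qquad (x_i,y)\mapsto(x_ie^{-v'_i},\ \gamma y+v'');\qquad v\mapsto\gamma v.$$
Their composition, followed by $\sigma_x$, is an $\varepsilon/2$-perturbation on $\Omega$ whose last component is $C^1$-small.

Each of the three maps is isotopic to the identity through diffeomorphisms preserving every hyperplane $x_i=0$. To see this, replace $\gamma$ by $\gamma^t$, and multiply the added terms and the exponents $-v_i'$ by $t$. Cut off the generating vector fields outside a large ball. We obtain a compactly supported diffeomorphism which preserves these hyperplanes and agrees with the composition on $\Omega$. Followed by $\sigma_x$, it restricts to a $C^\infty$ diffeomorphism $f_0$ of a large box $[0,M]^I\times[-M,M]^{N-|I|}$.

A diffeomorphism $f$ of this box which is $C^2$-close to $f_0$ permutes the faces as $f_0$ does. By Hadamard's lemma, its coordinate $\sigma i$ equals $x_i$ times a function which is $C^1$-close to the corresponding factor for $f_0$. Thus $f|_\Omega$ is an $\varepsilon$-perturbation.

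The preceding proof now applies with $L=1$, the effective rates being read from $Df$ at the points $X_d$. Finally, conjugate by a computable smooth coordinatewise change of variables which takes the large box to $[0,1]^N$ and stretches a box in $D_0$ to volume greater than $1-\varrho$. ∎

## 4. Conclusion

Non-computable statistics do not require fine tuning. In the multi-dimensional logistic family they occupy an open set of parameters, so they survive measurement errors in the coefficients, rounding to rationals, and a random choice of the model. Every map in this set runs a universal counter machine, on open sets of initial conditions whose orbits stay in a bounded region. This does not contradict [BGR12]: noise added at every step erases our memory, whereas a fixed error in the map leaves it intact.

Several questions remain. Our dimension $N$ is very large. We do not claim that the basins we construct have full measure, and it would be interesting to find an open set of maps with a *unique*, non-computable physical measure. The proof also depends on the boundary of the phase space, whose faces every nearby map must respect. Whether non-computable statistics can be generic on a closed manifold, or in the Hénon family, is not decided here.
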